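\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{degreethm}{Theorem \ref{thm:degree}}
\newtheorem*{mahlerthm}{Theorem \ref{thm:mahler}}
\newtheorem*{maincor}{Corollary \ref{cor:main}}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\JW}[1]{f^{(#1)}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\title{Bounding supertransitivity by the spectrum of the principal graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
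\subjclass[2020]{Primary 46L37; Secondary 18M20, 11R18}
\keywords{Subfactors, principal graphs, supertransitivity, Mahler measure}

\begin{document}

\begin{abstract}
We prove that a finite depth subfactor of index greater than $4$ has supertransitivity at most $(\log M)^{1+o(1)}$, where $M$ is the Mahler measure of its principal graph. If the graph has a bounded number of branch points, the supertransitivity is therefore at most nearly logarithmic in the index, however many vertices there are. If only one eigenvalue of the graph exceeds $2$, as happens for the extended Haagerup subfactor, we also give a bound that depends only on the degree of the index over $\Q$. The proofs use a Galois symmetry of the spectral measure at the root. We do not settle Jones's question of whether there is a universal bound.
\end{abstract}

\maketitle

\section{Introduction}

A finite depth subfactor determines a finite bipartite graph with a root, called its principal graph. The even vertices are the simple objects of a fusion category, and the square of the norm of the graph is the index. The subfactor is \emph{$k$-supertransitive} if the graph starts at the root with an unbranched arm of $k$ edges. At index $4$ and above, this means that the planar algebra of the subfactor is indistinguishable from Temperley-Lieb up to and including its $k$-boxes.

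Below index $4$ the initial arm can be as long as one likes. Above index $4$ long arms are very rare. The Haagerup and Asaeda-Haagerup subfactors \cite{AH} are $3$- and $5$-supertransitive, and the record of $7$ belongs to the extended Haagerup subfactor of Bigelow, Morrison, Peters and Snyder \cite{BMPS}. Jones asked whether arbitrarily high supertransitivity occurs above index $4$ outside of Temperley-Lieb \cite{Jones}; see also \cite[Question 2]{AMP}. The model for this question is multiple transitivity of permutation groups. There, long before the classification of finite simple groups, Wielandt \cite{Wielandt} showed that the transitivity of a group other than the alternating and symmetric groups is at most logarithmic in the number of points.

The closest earlier results for subfactors treat one family of graphs at a time. Asaeda and Yasuda \cite{AY} ruled out the graphs that follow extended Haagerup in Haagerup's list, by showing that their indices are not cyclotomic integers. Calegari, Morrison and Snyder \cite{CMS} proved that this happens eventually, with an effective bound, whenever a longer and longer arm is attached to a fixed graph (apart from types $A$ and $D$). Calegari and Guo \cite{CG} allowed a fixed number of arms to grow at once.

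Our bounds apply to all principal graphs simultaneously. Write each eigenvalue greater than $2$ of a bipartite graph $\Gamma$ as $q_i+q_i^{-1}$ with $q_i>1$, repeating according to multiplicity. The \emph{Mahler measure} of $\Gamma$ (compare \cite{MS}) is $M(\Gamma)=\prod_i q_i^2$. We prove

\begin{mahlerthm}
There is an absolute constant $C$ such that every $k$-supertransitive finite depth subfactor of index greater than $4$, with principal graph $\Gamma$, satisfies
\[ k\le C\,m\,\log^{15}(2+m),\qquad\text{where } m=\log M(\Gamma). \]
\end{mahlerthm}

\begin{maincor}
Consider a $k$-supertransitive finite depth subfactor of index $I>4$, and let $h=[\Q(I):\Q]$.
\begin{enumerate}
\item If the principal graph has $b$ vertices of valence at least three, then
\[ k\le C\,b\log I\cdot\log^{15}(2+b\log I). \]
\item If exactly one eigenvalue of the principal graph exceeds $2$, then
\[ k<5300\,h\,\log_2^2(8h)\qquad\text{and}\qquad k\le C\log I\cdot\log^2(2+\log I). \]
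\end{enumerate}
Here $C$ is an absolute constant.
\end{maincor}

The first part is a bound of Wielandt's kind for graphs with few branch points. The first inequality in the second part does not involve the size of the index. For instance, it gives a single bound for all such subfactors of quadratic or cubic index, a class that contains the Haagerup and extended Haagerup subfactors.

These results come from an estimate that is uniform in the index. Call a squared eigenvalue of $\Gamma$ \emph{exceptional} if it does not have the form $2+\zeta+\zeta^{-1}$ for a root of unity $\zeta$, and its minimal polynomial over $\Q$ is reducible over $\Q(I)$.

\begin{degreethm}
Suppose a $k$-supertransitive finite depth subfactor has index of degree $h$ over $\Q$, and has $K$ distinct exceptional squared eigenvalues. Then
\[ k<24K+5200\,h\,\log_2^2(8h). \]
\end{degreethm}

This theorem holds at every index. The graphs $A_{p-1}$, for $p$ an odd prime, have $k=p-2$, $h=(p-1)/2$ and $K=0$, so the dependence on $h$ is correct up to the logarithms.

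The idea is to study the spectral measure of the squared adjacency matrix at the root. A long initial arm forces this measure to have mean $1$ and to have only small atoms. A theorem of Ostrik implies that squared eigenvalues which are conjugate over $\Q(I)$ carry equal mass. So many Galois orbits, or a few large ones, must have a small average, and we count how often that can happen.

Several ingredients have older relatives. Comparing the weights of conjugate eigenvalues is the method of Feit and Higman \cite{FH} for generalized polygons, and it is central to the proof of the Bannai-Ito conjecture \cite{BDKM}. Our use of Siegel's trace bound follows Thompson's argument on the values of group characters \cite[Problem 3.15]{Isaacs}. Trace bounds were brought into subfactor theory in \cite{CMS}.

These results fall short of an answer to Jones's question. They say nothing about infinite depth, and the bounds weaken when the graph has many large eigenvalues. For such graphs we obtain only a conditional statement, in Appendix \ref{sec:depth}.

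In \S\ref{sec:background} we fix notation and state the results that we quote. In \S\ref{sec:main} we prove the two theorems and the corollary, assuming two estimates. The first, on the size of the atoms, is proved in \S\ref{sec:arm}. The second, on traces of roots of unity, is proved in \S\ref{sec:gauss}, which involves no subfactors.

\section{Background}\label{sec:background}

\subsection{Principal graphs}

We refer to \cite{BMPS,GHJ} for the standard facts in this subsection. Fix a finite depth subfactor of index $I$, with principal graph $\Gamma$ and root $\star$. Let $\cC$ be the unitary fusion category whose simple objects are the even vertices of $\Gamma$. The root is the unit object. Write $d_Y$ for the dimension of an object $Y$, and $D=\sum_Y d_Y^2$ for the global dimension, where the sum is over simple objects.

Let $X$ be the basic bimodule, and let $x$ be the class of $X\otimes\overline X$ in the Grothendieck ring $K_0(\cC)$. Right multiplication by $x$ has a matrix $\Delta$, which is the square of the adjacency matrix of $\Gamma$ restricted to the even vertices. This is a positive semidefinite integer matrix. Its set $\Sigma$ of eigenvalues therefore consists of nonnegative algebraic integers and is stable under Galois conjugation. These are the \emph{squared eigenvalues} of the introduction. The largest is $I$. It is simple, with eigenvector $(d_Y)$.

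\begin{defn}
The \emph{weight} $w(\lambda)$ of $\lambda\in\Sigma$ is the squared length of the orthogonal projection of the basis vector $\star$ onto the $\lambda$-eigenspace of $\Delta$.
\end{defn}

\begin{defn}
Let $k\ge1$. The subfactor is \emph{$k$-supertransitive} if the ball of radius $k$ about $\star$ is a path with $k$ simple edges that starts at $\star$.
\end{defn}

In this case the vertex at distance $j\le k$ from the root is the Jones-Wenzl idempotent $\JW{j}$. The root has valence one, so
\begin{equation}\label{eq:moments}
\sum_{\lambda\in\Sigma}w(\lambda)=1,\qquad
\sum_{\lambda\in\Sigma}\lambda\,w(\lambda)=\langle\Delta\star,\star\rangle=1.
\end{equation}

\subsection{Formal codegrees}

The algebra $K_0(\cC)\otimes\Qbar$ is semisimple. Let $\tau$ be the trace that takes the coefficient of the unit object. It can be written as
\begin{equation}\label{eq:codegrees}
\tau=\sum_E \frac{1}{f_E}\tr_E,
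\end{equation}
where $E$ runs over the irreducible representations. The numbers $f_E$ are the \emph{formal codegrees} of $\cC$. We need two theorems about fusion categories.

\begin{thm}[{\cite[Theorem 2.13]{Ostrik}}]\label{thm:ostrik}
If $\cC$ is spherical, then each $D/f_E$ is the dimension of a simple object of the Drinfeld center of $\cC$.
\end{thm}

\begin{thm}[{\cite[Theorem 8.51]{ENO}}]\label{thm:eno}
Every irreducible representation of $K_0(\cC)$ is defined over a cyclotomic field.
\end{thm}

\subsection{Traces and heights}

We also need two theorems from number theory. Let $\Qab$ be the union of the cyclotomic fields, and let $\hgt$ be the absolute logarithmic Weil height. For an algebraic integer $z$, this is the average of $\log\max(1,|z'|)$ over the conjugates $z'$ of $z$.

\begin{thm}[Siegel \cite{Siegel}]\label{thm:siegel}
If $\lambda\ne1$ is a totally positive algebraic integer, then the average of its conjugates is at least $3/2$.
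\end{thm}

\begin{thm}[Amoroso and Zannier \cite{AZ}]\label{thm:az}
There is an absolute constant $c>0$ with the following property. If $z\in\Qbar^\times$ is not a root of unity and $r=[\Qab(z):\Qab]$, then
\[ \hgt(z)\ge\frac{c}{r\log^{13}(2r)}. \]
\end{thm}

The bound in \cite{AZ} is stronger than this by a power of $\log\log(5r)$, which we have dropped.

\subsection{Notation}

Put $F=\Q(I)$, $h=[F:\Q]$ and $G=\Gal(\Qbar/F)$. The field $F$ is totally real. It is abelian over $\Q$, by Theorem \ref{thm:eno} applied to the dimension character. The vector $(d_Y)$ is the unique solution of $\Delta v=Iv$ with $v_\star=1$, so every $d_Y$ lies in $F$.

\begin{defn}
An element $\lambda\in\Sigma$ is \emph{circular} if $\lambda=2+\zeta+\zeta^{-1}$ for a root of unity $\zeta$. It is \emph{exceptional} if it is not circular and $G$ does not act transitively on its conjugates over $\Q$.
\end{defn}

Note that $0$ and $1$ are circular. For $\lambda>4$, let $z(\lambda)$ be the solution of $2+z+z^{-1}=\lambda$ with $z>1$. Then $M(\Gamma)$ is the product of $z(\lambda)$ over the eigenvalues $\lambda>4$ of $\Delta$, taken with multiplicity.

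The letter $C$ denotes an absolute constant, which may change from line to line.

\section{Degree and Mahler measure}\label{sec:main}

\subsection{Degree}

We start with the symmetry of the weights. A general rooted graph does not have this symmetry.

\begin{lem}\label{lem:galois}
For $\sigma\in G$ and $\lambda\in\Sigma$ we have $w(\sigma\lambda)=w(\lambda)$.
\end{lem}

\begin{proof}
Consider the idempotent
\[ \pi_\lambda=\prod_{\mu\in\Sigma\setminus\{\lambda\}}\frac{x-\mu}{\lambda-\mu}\in K_0(\cC)\otimes\Qbar. \]
Right multiplication by $\pi_\lambda$ is the orthogonal projection onto the $\lambda$-eigenspace of $\Delta$, so $w(\lambda)=\tau(\pi_\lambda)$. Since $x$ has integer coefficients and $\Sigma$ is Galois stable, $w(\sigma\lambda)=\sigma(w(\lambda))$. It remains to show that $w(\lambda)\in F$.

By \eqref{eq:codegrees}, $w(\lambda)=\sum_E\tr_E(\pi_\lambda)/f_E$. Each $\tr_E(\pi_\lambda)$ is the trace of an idempotent matrix, and hence is an integer. An object of the center has the same dimension as its underlying object in $\cC$, so Theorem \ref{thm:ostrik} gives $D/f_E\in F$. Since $D\in F$, each $f_E$ lies in $F$.
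\end{proof}

Here are the two estimates.

\begin{prop}\label{prop:atoms}
If the subfactor is $k$-supertransitive, then $w(\lambda)\le 8/(k+1)$ for every $\lambda\in\Sigma$.
\end{prop}

This is proved in \S\ref{sec:arm}. For an algebraic number $\alpha$, let $t(\alpha)$ denote the average of its $G$-orbit.

\begin{prop}\label{prop:roots}
Let $F$ be an abelian number field of degree $h$. Then at most $432\,h\log_2^2(8h)$ roots of unity $\zeta$ satisfy $|t(\zeta)|>1/4$.
\end{prop}

This is proved in \S\ref{sec:gauss}.

\begin{thm}\label{thm:degree}
Suppose a $k$-supertransitive finite depth subfactor has index of degree $h$ over $\Q$, and has $K$ distinct exceptional squared eigenvalues. Then
\[ k<24K+5200\,h\,\log_2^2(8h). \]
\end{thm}

\begin{proof}
By Lemma \ref{lem:galois}, the weights are constant on $G$-orbits. So \eqref{eq:moments} gives
\[ \sum_{\lambda\in\Sigma}t(\lambda)\,w(\lambda)=1. \]
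Call $\lambda$ \emph{low} if $t(\lambda)<3/2$. Every $t(\lambda)$ is nonnegative, so the elements that are not low have total weight at most $2/3$. The low elements therefore have total weight at least $1/3$. By Proposition \ref{prop:atoms},
\begin{equation}\label{eq:low}
\#\{\lambda\in\Sigma:\lambda\text{ is low}\}\ge\frac{k+1}{24}.
\end{equation}

Now we bound the same number from above. Suppose $\lambda$ is neither circular nor exceptional. Then it is a totally positive algebraic integer different from $1$, and $t(\lambda)$ is the average of all of its conjugates. By Theorem \ref{thm:siegel} it is not low.

Suppose $\lambda=2+\zeta+\zeta^{-1}$ is circular. Then $t(\lambda)=2+2\operatorname{Re}t(\zeta)$. If $\lambda$ is low, then both $\zeta$ and $\zeta^{-1}$ belong to the set counted in Proposition \ref{prop:roots}. They are distinct unless $\zeta=-1$. That set also contains $1$, which corresponds to the value $\lambda=4$ and is not low. Hence there are at most $216\,h\log_2^2(8h)$ low circular elements.

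All remaining low elements are exceptional. Comparing with \eqref{eq:low}, we find that $k+1\le24K+5184\,h\log_2^2(8h)$.
\end{proof}

\subsection{Mahler measure}

Let $K'$ be the number of elements of $\Sigma$ that are not circular. We bound $K'$ using heights. There is one complication. If $K_0(\cC)$ is noncommutative, Theorem \ref{thm:eno} does not force the elements of $\Sigma$ to be cyclotomic. However, an eigenvalue of large degree over $\Qab$ must have large multiplicity, and this compensates for the factor $r$ in Theorem \ref{thm:az}.

\begin{lem}\label{lem:count}
Suppose $I>4$, and let $m=\log M(\Gamma)$. Then
\[ h\le Cm\qquad\text{and}\qquad K'\le C\,m\log^{13}(2+m). \]
\end{lem}

\begin{proof}
Let $\lambda_1,\dots,\lambda_n$ be a complete set of conjugate non-circular elements of $\Sigma$, and let $e$ be their common multiplicity as eigenvalues of $\Delta$. Choose $z$ with $2+z+z^{-1}=\lambda_1$. It is an algebraic unit and is not a root of unity. The polynomial
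\[ \prod_{i=1}^n\bigl(T^2-(\lambda_i-2)T+1\bigr) \]
is monic with integer coefficients. Each of its $2n$ roots is conjugate to $z$ or to $z^{-1}$, and so has height $\hgt(z)$. Its roots outside the unit circle are the numbers $z(\lambda_i)$ with $\lambda_i>4$. Thus
\[ \sum_{\lambda_i>4}\log z(\lambda_i)=2n\hgt(z), \]
and this set of conjugates contributes $2en\hgt(z)$ to $m$.

The number $\lambda_1$ is an eigenvalue of $x$ in some irreducible representation $E$. By Theorem \ref{thm:eno}, its degree over $\Qab$ is at most $\dim E$. The regular representation contains $\dim E$ copies of $E$, so $\dim E\le e$. Therefore $r=[\Qab(z):\Qab]$ satisfies $r\le2e$. We also have $r\le2n\le2K'$. By Theorem \ref{thm:az}, the contribution to $m$ is
\begin{equation}\label{eq:contribution}
2en\hgt(z)\ge\frac{cn}{\log^{13}(2r)}\ge\frac{cn}{\log^{13}(4K')}.
\end{equation}

For the conjugates of $I$ we have $n=h$, $e=1$ and $r\le2$. The first inequality in \eqref{eq:contribution} then gives $h\le Cm$.

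Summing \eqref{eq:contribution} over all sets of conjugates gives $K'\le Cm\log^{13}(4K')$. This implies $\sqrt{K'}\le Cm$, so $\log(4K')\le C\log(2+m)$. Substituting this back gives the second claim.
\end{proof}

\begin{thm}\label{thm:mahler}
There is an absolute constant $C$ such that every $k$-supertransitive finite depth subfactor of index greater than $4$, with principal graph $\Gamma$, satisfies
\[ k\le C\,m\,\log^{15}(2+m),\qquad\text{where } m=\log M(\Gamma). \]
\end{thm}

\begin{proof}
By definition $K\le K'$. Since $I>4$, no conjugate of $I$ is circular, so $h\le K'$ as well. Theorem \ref{thm:degree} now gives $k\le CK'\log^2(8K')$, and we apply Lemma \ref{lem:count}.
\end{proof}

\begin{cor}\label{cor:main}
Consider a $k$-supertransitive finite depth subfactor of index $I>4$, and let $h=[\Q(I):\Q]$.
\begin{enumerate}
\item If the principal graph has $b$ vertices of valence at least three, then
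\[ k\le C\,b\log I\cdot\log^{15}(2+b\log I). \]
\item If exactly one eigenvalue of the principal graph exceeds $2$, then
\[ k<5300\,h\,\log_2^2(8h)\qquad\text{and}\qquad k\le C\log I\cdot\log^2(2+\log I). \]
\end{enumerate}
Here $C$ is an absolute constant.
\end{cor}

\begin{proof}
Valence is counted with the multiplicities of the edges. Deleting the $b$ vertices leaves a graph in which every valence is at most $2$, and such a graph has norm at most $2$. By Cauchy interlacing, at most $b$ eigenvalues of $\Gamma$ exceed $2$. Each of them contributes less than $\log I$ to $m$. So $m\le b\log I$, and (1) follows from Theorem \ref{thm:mahler}.

For (2), recall Kronecker's theorem: an algebraic integer whose conjugates all lie in $[0,4]$ is circular. So every non-circular element of $\Sigma$ is conjugate to $I$, and $K\le h$. Theorem \ref{thm:degree} gives the first inequality. Lemma \ref{lem:count} gives $h\le Cm\le C\log I$, and the second inequality follows.
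\end{proof}

\begin{rem}
The proof of (1) applies equally when $b$ is the size of any set of vertices whose deletion leaves a graph of norm at most $2$. Also, all of these results may be applied to the dual principal graph, so one can use whichever graph gives the better bound.
\end{rem}

\section{The initial arm}\label{sec:arm}

In this section we prove Proposition \ref{prop:atoms}. The value of an eigenvector at the root determines its values along the initial arm. We show that on average these values are not much smaller than the value at the root.

Define polynomials $u_j\in\Z[\lambda]$ by
\[ u_0=1,\qquad u_1=\lambda-1,\qquad u_{j+1}=(\lambda-2)u_j-u_{j-1}. \]

\begin{lem}\label{lem:chebyshev}
For $\lambda\ge0$ and $N\ge1$ we have $\sum_{j=0}^{N-1}u_j(\lambda)^2\ge N/4$.
\end{lem}

\begin{proof}
First suppose $\lambda\ge2$. By the recurrence, the quantity
\[ u_j^2+u_{j+1}^2-(\lambda-2)u_ju_{j+1} \]
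does not depend on $j$, and at $j=0$ it equals $\lambda$. It is at most $\frac\lambda2(u_j^2+u_{j+1}^2)$, so $u_j^2+u_{j+1}^2\ge2$. Group the terms of the sum in consecutive pairs, leaving $u_0^2=1$ on its own if $N$ is odd. This shows that the sum is at least $N$.

Now suppose $\lambda<2$, and write $\lambda=4\sin^2\phi$ with $0\le\phi<\pi/4$. Then
\[ u_j(\lambda)=(-1)^j\frac{\cos((2j+1)\phi)}{\cos\phi}. \]
If $\phi=0$ the sum equals $N$. Otherwise it is at least
\[ \sum_{j=0}^{N-1}\cos^2((2j+1)\phi)=\frac N2+\frac{\sin(4N\phi)}{4\sin(2\phi)}. \]
If $4N\phi\le\pi$, the last term is nonnegative. If $4N\phi>\pi$, then $\sin(2\phi)\ge4\phi/\pi>1/N$, so the last term is at least $-N/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:atoms}]
Counting paths of length two along the initial arm, we see by induction that $u_j(\Delta)\star=\JW{2j}$ whenever $2j\le k$. Choose a real unit vector $v$ in the $\lambda$-eigenspace with $\langle v,\star\rangle^2=w(\lambda)$. Then
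\[ \langle v,\JW{2j}\rangle=u_j(\lambda)\langle v,\star\rangle. \]
Let $N=\lfloor k/2\rfloor+1$, so that $N\ge(k+1)/2$. The vertices are orthonormal, so Lemma \ref{lem:chebyshev} gives
\[ 1\ge w(\lambda)\sum_{j=0}^{N-1}u_j(\lambda)^2\ge w(\lambda)\,\frac{k+1}{8}. \qedhere \]
\end{proof}

\section{Traces from Gauss sums}\label{sec:gauss}

In this section we prove Proposition \ref{prop:roots}. A pointwise estimate bounds the order of a root of unity whose trace is large. A mean square estimate then counts such roots.

Let $\mathcal X$ be the set of the $h$ primitive Dirichlet characters attached to $F$, and let $c_\chi$ be the conductor of $\chi$. For $n\ge1$, put $\zeta_n=e^{2\pi i/n}$ and $\mathcal X_n=\{\chi\in\mathcal X:c_\chi\mid n\}$. We write $\varphi$ for Euler's function and $\mu$ for the M\"obius function.

\begin{lem}\label{lem:gauss}
If $\zeta$ has order $n$, then $|t(\zeta)|\le h\sqrt n/\varphi(n)$. Moreover,
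\[ \sum_{\zeta\text{ of order }n}|t(\zeta)|^2\le\frac1{\varphi(n)}\sum_{\chi\in\mathcal X_n}c_\chi. \]
\end{lem}

\begin{proof}
The image of $G$ in $(\Z/n)^\times=\Gal(\Q(\zeta_n)/\Q)$ is the subgroup that fixes $F\cap\Q(\zeta_n)$. The characters that are trivial on this subgroup are those induced by $\mathcal X_n$. So the function $a\mapsto t(\zeta_n^a)$ on $(\Z/n)^\times$ is the orthogonal projection of $a\mapsto\zeta_n^a$ onto the span of these characters. Explicitly,
\[ t(\zeta_n^a)=\frac1{\varphi(n)}\sum_{\chi\in\mathcal X_n}g_n(\chi)\overline{\chi(a)},
\qquad\text{where }
g_n(\chi)=\sum_{s\in(\Z/n)^\times}\chi(s)\zeta_n^s. \]
The formula for imprimitive Gauss sums \cite[Theorem 9.10]{MV} reads
\[ g_n(\chi)=\mu(n/c_\chi)\,\chi(n/c_\chi)\,g_{c_\chi}(\chi), \]
and $|g_{c_\chi}(\chi)|=\sqrt{c_\chi}$. Hence $|g_n(\chi)|^2\le c_\chi\le n$. The first claim now follows from the triangle inequality, and the second from the orthogonality of characters.
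\end{proof}

We use three elementary estimates for Euler's function.

\begin{lem}\label{lem:euler}
For $n\ge1$ and $T\ge1$,
\[ \varphi(n)\ge\tfrac12n^{3/4},\qquad
\frac n{\varphi(n)}\le1+\log_2n,\qquad
\sum_{r\le T}\frac1{\varphi(r)}\le2(1+\log T). \]
\end{lem}

\begin{proof}
The function $\varphi(n)/n^{3/4}$ is multiplicative, with value $p^{a/4}(1-1/p)$ at $p^a$. This value exceeds $0.59$ for $p=2$, exceeds $0.87$ for $p=3$, and exceeds $1$ for $p\ge5$. This proves the first estimate.

If $n$ has $s$ distinct prime factors, then $s\le\log_2n$ and
\[ \frac n{\varphi(n)}\le\prod_{i=1}^s\frac{i+1}{i}=s+1. \]
This proves the second.

For the third, sum the identity $1/\varphi(r)=r^{-1}\sum_{e\mid r}\mu(e)^2/\varphi(e)$ over $r\le T$, and use
\[ \sum_{e\ge1}\frac{\mu(e)^2}{e\,\varphi(e)}=\prod_p\Bigl(1+\frac1{p(p-1)}\Bigr)=1.943\ldots<2. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:roots}]
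Suppose $\zeta$ has order $n$ and $|t(\zeta)|>1/4$. By Lemmas \ref{lem:gauss} and \ref{lem:euler}, $1/4<2hn^{-1/4}$. So $n<T$, where $T=(8h)^4$. Using $\varphi(cr)\ge\varphi(c)\varphi(r)$, the number of such $\zeta$ is at most
\begin{align*}
16\sum_{n\le T}\ \sum_{\zeta\text{ of order }n}|t(\zeta)|^2
&\le16\sum_{\substack{\chi\in\mathcal X\\ c_\chi\le T}}\frac{c_\chi}{\varphi(c_\chi)}\sum_{r\le T}\frac1{\varphi(r)}\\
&\le32\,h\,(1+\log_2T)(1+\log T).
\end{align*}
Put $\ell=\log_2(8h)$, so that $\ell\ge3$. Then $1+\log_2T\le13\ell/3$ and $1+\log T\le3.11\,\ell$. The last expression is therefore at most $432\,h\ell^2$.
\end{proof}

\appendix

\section{Depth from divisibility}\label{sec:depth}

This appendix gives a conditional result that places no restriction on the spectrum. Nothing above depends on it.

The category $\cC$ is of \emph{Frobenius type} if $D/d_Y$ is an algebraic integer for every simple object $Y$. The assertion that this always holds is the categorical form of Kaplansky's sixth conjecture; see \cite{ENO2}. Here we take it as a hypothesis. The \emph{depth} $L$ of the subfactor is the largest distance from the root to a vertex of $\Gamma$.

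\begin{thm}
There is an absolute constant $c'>0$ with the following property. Suppose a finite depth subfactor of index $I>4$ is $k$-supertransitive with $k\ge2$, and that $\cC$ is of Frobenius type. Then
\[ L\ge c'\,\frac{k^2}{h\log k}. \]
\end{thm}

The proof multiplies together coprime quantum integers. As in Runge's method, we first discard the few that become small under some Galois conjugation.

\begin{proof}
Let $A$ be a large absolute constant. Since $L\ge k$, we may assume that $k\ge Ah\log k$. In particular $k$ is large.

Write $\sqrt I=q+q^{-1}$ with $q>1$. A connected graph of norm greater than $2$ has norm at least that of $E_{10}$ \cite{GHJ}, so $q>1.08$. It follows that $\sqrt I\le q^{11}$.

For each odd prime $p\le k$, the simple object $\JW{p-1}$ of $\cC$ has dimension
\[ [p]=u_{(p-1)/2}(I)=q^{1-p}(1+q^2+\dots+q^{2p-2}). \]
These algebraic integers are pairwise coprime. Indeed, suppose a prime ideal of $\Q(q)$ divides both $[p]$ and $[p']$ with $p\ne p'$. Modulo this ideal we have $q^{2p}\equiv q^{2p'}\equiv1$, and hence $q^2\equiv1$. The ideal then contains both $p$ and $p'$, which is impossible. So any product of distinct $[p]$ divides $D$.

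We claim that for each embedding $\sigma$ of $F$, at most one odd prime $p\le k$ satisfies $|\sigma([p])|<1/k$. If $\sigma(I)\ge4$, then $\sigma([p])\ge1$ for all $p$. Otherwise write $\sigma(I)=4\cos^2\theta$ with $0<\theta\le\pi/2$, so that $\sigma([p])=\sin(p\theta)/\sin\theta$. If this is less than $1/k$ in absolute value, then $p\theta>\pi/2$ and $|\sin(p\theta)|<1/k$. Hence
\[ \Bigl|\frac\theta\pi-\frac ap\Bigr|<\frac1{2kp} \]
for some integer $a$ with $0<a<p$. Two such primes would give
\[ \frac1{pp'}\le\Bigl|\frac ap-\frac{a'}{p'}\Bigr|<\frac{p+p'}{2kpp'}\le\frac1{pp'}, \]
a contradiction. This proves the claim.

Remove these primes, of which there are at most $h$, from the primes in $(k/2,k]$. If $A$ is large enough, the prime number theorem shows that at least $k/(4\log k)$ primes remain. For each remaining $p$, again with $A$ large enough,
\[ |N_{F/\Q}([p])|\ge q^{p-1}k^{-h}\ge q^{k/2-1}e^{-k/A}\ge q^{k/4}. \]
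Therefore $|N_{F/\Q}(D)|\ge q^{k^2/(16\log k)}$.

On the other hand, $|\sigma(d_Y)|\le d_Y$ by the Perron-Frobenius theorem, so $|N_{F/\Q}(D)|\le D^h$. Every simple object of $\cC$ occurs in $(X\otimes\overline X)^{\otimes\lfloor L/2\rfloor}$. Thus $\sum_Yd_Y\le I^{L/2}$, and $D\le I^L\le q^{22L}$. Comparing the two bounds for the norm gives $k^2\le352\,hL\log k$.
\end{proof}

\end{document}
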